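\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=0.3em,itemsep=0.1em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{A short proof of the pumping lemma for self-assembled paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the noncooperative (temperature 1) abstract Tile Assembly Model, a tile can attach as soon as one of its sides matches. Meunier, Regnault and Woods proved that in this model every path that reaches far enough is pumpable or fragile: one of its segments can be repeated forever, or some other growth blocks it.

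We give a short, self-contained proof of their theorem, for directed and nondirected systems alike. The induction at the core of the original argument is replaced by a single extremal choice on the eastern envelope of the translates of a curve. The proof also lowers the threshold from $(8|T|)^{4|T|+1}(5|\sigma|+6)$ to the polynomial $250\,|T|^4(|T|^2+|\sigma|)$, where $T$ is the tile set and $\sigma$ is the seed.
\end{abstract}

\section{Introduction}

Algorithmic self-assembly asks how much of the work of building an object can be left to local binding rules between molecules. Its standard setting is Winfree's abstract Tile Assembly Model~\cite{Win98}, in which square tiles with glues on their sides attach, one at a time, to an assembly that grows from a seed. When a tile can be required to match on two sides, growth is called \emph{cooperative}. Cooperative systems simulate Turing machines and build large squares from few tile types~\cite{Win98,RW00}.

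In the \emph{noncooperative} model one match is always enough. Growth then decomposes into paths, and a path resembles a run of a finite automaton whose states are the tile types. A long path repeats a type, so one would like to iterate the segment between the two occurrences. The obstacle is geometric: the copies may run into the seed, the path, or each other. In three dimensions such collisions can be used to compute~\cite{CFS11}. The pumping lemma of Meunier, Regnault and Woods~\cite{MRW20} limits what they can achieve in the plane.

\subsection{Main result}

The terms below are defined in Section~\ref{sec:defs}, and have the same meaning as in~\cite{MRW20}.

\begin{theorem}\label{thm:main}
Let $(T,\sigma,1)$ be a tile assembly system. Every producible path whose width or height is at least $250\,|T|^4(|T|^2+|\sigma|)$ is pumpable or fragile.
\end{theorem}

The main theorem of~\cite{MRW20} is the same statement with the threshold $(8|T|)^{4|T|+1}(5|\sigma|+6)$. It follows from Theorem~\ref{thm:main}, because for all integers $n,s\ge1$ we have $n^6\le n^{4n+1}$, and so
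\[
250\,n^4(n^2+s)\;\le\;250\,n^6(s+1)\;\le\;(8n)^{4n+1}(5s+6).
\]
The proof uses no earlier result on self-assembly. Its only outside ingredients are the Jordan curve theorem and two textbook consequences of it, stated in Appendix~\ref{app}.

\subsection{Relationship with prior work}

Doty, Patitz and Summers~\cite{DPS11} conjectured a pumping property for \emph{directed} systems, those with a unique terminal assembly. Meunier and Regnault~\cite{MR16} gave an early pumping lemma for paths that start at the seed, using the method of visible glues that also underlies~\cite{MW17}. The proof in~\cite{MRW20} builds on those papers, and is the work closest to ours. Its theorem was later used to describe the terminal assemblies of directed systems~\cite{MR20}.

Ivanov and Regnault~\cite{IR26} obtained a linear bound on the width and height of the terminal assembly of a directed system, when that assembly is finite. Their argument depends on both hypotheses. For general systems no linear bound is possible, since there are paths of width of order $|T|\log|T|$ that are neither pumpable nor fragile~\cite{MR19}. To our knowledge, the exponential threshold of~\cite{MRW20} was the best one known in the general case.

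We keep the plan of~\cite{MRW20}: a geometric \emph{shield lemma}, followed by a counting argument that finds a shield. The following ideas are theirs:
\begin{itemize}
\item the shield, and the cut that separates it from the seed;
\item growing one path in two translations to prove fragility (our Claim~\ref{cl:fragile});
\item bounding the number of westbound tiles, comparing the heights of columns, and ruling out long U-turns (our Lemmas~\ref{lem:east}, \ref{lem:span} and~\ref{lem:uturn}).
\end{itemize}
Growth along the envelope of two paths also appears in~\cite{DHJ19}. On the topological side, Lemma~\ref{lem:env} is a polygonal form of Ker\'ekj\'art\'o's theorem on intersections of Jordan domains~\cite{Ker23}. The use of a line whose translate lies on one side of it goes back to Brouwer's plane translation theorem~\cite{Bro12}.

\subsection{New tools and future work}

The shield lemma takes up most of~\cite{MRW20}. It is proved there through fourteen claims, followed by an induction with four invariants that moves a ``dominant'' tile along the path. We instead take the eastern envelope $\gamma$ of \emph{all} backward translates of the cut at once. The segment to pump starts at the last vertex of $\gamma$ that the translation sends to a later vertex of $\gamma$. No induction is needed, and the copies of the segment are disjoint by construction. We also attach rays to tiles rather than to glues. Every curve is then a path in the grid, and no analysis of left and right turns is required.

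In the counting argument, the new point is Lemma~\ref{lem:step}. Once two columns agree in both their lowest and their highest tile type, heights farther east can grow only by bounded increments. This removes the exponential. The true threshold lies between the orders $|T|\log|T|$ and $|T|^6$ for a seed of fixed size, and determining it remains open.

\subsection{Structure of the paper}

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:shield} proves the shield lemma, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Appendix~\ref{app} proves two elementary lemmas on curves in the plane.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Abstract tile assembly model}

A \emph{tile type} is a unit square with a \emph{glue} on each side, and each glue has a nonnegative integer strength. A \emph{tile} is a tile type placed at a position of $\Z^2$. Two tiles at adjacent positions \emph{bind} if their abutting glues are equal and have positive strength. An \emph{assembly} is a nonempty set of tiles whose positions are distinct and form a connected subset of the grid.

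A noncooperative \emph{tile assembly system} $(T,\sigma,1)$ consists of a finite set $T$ of tile types and a finite assembly $\sigma$, the \emph{seed}, held together by its bonds. The seed has $|\sigma|$ tiles. An assembly is \emph{producible} if it can be obtained from $\sigma$ by repeatedly adding, at an empty position, a tile with type in $T$ that binds to a tile already present.

\subsection{Paths, fragility and pumping}

A \emph{path} is a finite or infinite sequence $P=P_0P_1\ldots$ of tiles with types in $T$, at distinct positions, in which consecutive tiles bind. We write $p_i$ for the position of $P_i$, $P_{i..j}$ for the segment $P_i\ldots P_j$, and $P+v$ for the translate of $P$ by $v\in\Z^2$. The path is \emph{producible} if it avoids the positions of $\sigma$ and $P_0$ binds to a tile of $\sigma$. In that case $\sigma\cup P$ is a producible assembly. Of width and height we use only that a path of width (height) at least $N$ meets at least $N$ columns (rows).

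\begin{definition}
A producible path $P$ is \emph{fragile} if some producible assembly has, at some position $p_i$, a tile of a different type from $P_i$. It is \emph{pumpable} if there are indices $a<b$ such that, with $v=p_b-p_a$, the infinite sequence
\[
P_{0..b}\;(P_{a+1..b}+v)\;(P_{a+1..b}+2v)\;\cdots
\]
is a producible path. A finite producible path that is neither pumpable nor fragile is \emph{rigid}.
\end{definition}

If a prefix of $P$ is pumpable or fragile, then so is $P$. In particular, prefixes of rigid paths are rigid. These notions are preserved when the whole system is rotated or reflected, and we use such symmetries freely.

\subsection{Cutting the plane}

A \emph{cut} is a bi-infinite simple path in the grid $\Z^2$, drawn in $\R^2$, that starts by coming up a column from the south and ends by going up a column to the north. Its vertices are ordered accordingly. By the Jordan curve theorem, the complement of a cut $c$ has two components, each with boundary $c$. The \emph{west side} $W(c)$ contains all points far enough to the west, and the \emph{east side} $E(c)$ contains all points far enough to the east. We put $\Eb(c)=E(c)\cup c$.

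A southward ray that misses $c$ lies in $W(c)$ or in $E(c)$ according as it is west or east of the southern end of $c$. Indeed, far to the south it can be joined horizontally to the far west or the far east. The same holds for northward rays and the northern end. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Order]\label{lem:order}
If $c$ and $d$ are cuts with $d\subseteq\Eb(c)$, then their common vertices occur in the same order on both.
\end{lemma}

\begin{lemma}[Envelope]\label{lem:env}
Let $F$ be a finite nonempty set of cuts. There is a cut $\gamma$, the \emph{envelope} of $F$, such that every edge of $\gamma$ belongs to a member of $F$, and $E(\gamma)$ is the component of $\R^2\setminus\bigcup F$ that contains the far east.
\end{lemma}

In particular, $E(\gamma)\subseteq E(c)$ and $\gamma\subseteq\Eb(c)$ for every $c\in F$.

\subsection{Visibility}

Let $P$ be a finite producible path. Give every seed tile the index $-1$, and say that one tile of $\sigma\cup P$ is \emph{earlier} than another if its index is smaller. In each column that $\sigma\cup P$ meets, its lowest tile is the \emph{bottom tile} and its highest tile is the \emph{top tile}.

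A bottom tile is \emph{eastbound} if an earlier bottom tile lies in a column to its west, and \emph{westbound} if an earlier bottom tile lies in a column to its east. It is \emph{neutral} if there is no earlier bottom tile. Seed tiles are always neutral. The neutral bottom tiles all have the same index, so there are at most $|\sigma|$ of them. The same terms apply to top tiles, which are compared with earlier top tiles.

Let $\ell_i^-$ be the open vertical ray below $p_i$, and $\ell_k^+$ the open vertical ray above $p_k$. If $P_i$ is a bottom tile and $P_k$ is a top tile, these rays contain no tile and do not meet. If moreover $0\le i\le k$, then $\ell_i^-$, $P_{i..k}$ and $\ell_k^+$ form a cut, which we call $c_{i,k}$.

\begin{lemma}\label{lem:vis}
Let $P_i$ be an eastbound bottom tile and $P_k$ a top tile, with $i\le k$. Then:
\begin{enumerate}[label=(\alph*)]
\item all tiles earlier than $P_i$ lie in $W(c_{i,k})$;
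\item every bottom tile to the east of $P_i$ is later than $P_i$, and hence eastbound.
\end{enumerate}
\end{lemma}

\begin{proof}
The tiles earlier than $P_i$ form a connected subset of the grid with no vertex on $c_{i,k}$, so they all lie on one side of it. The southward ray from an earlier bottom tile also misses $c_{i,k}$. That tile therefore lies on the west or the east side according as it is west or east of $P_i$. Since $P_i$ is eastbound, the common side is the west side. This gives (a), and shows that no earlier bottom tile is east of $P_i$, which gives (b).
\end{proof}

\section{Shield lemma}\label{sec:shield}

\begin{definition}[Shield]\label{def:shield}
Let $P$ be a finite producible path, let $0\le i<j\le k$ be indices of $P$, and put $v=p_j-p_i$. The triple $(i,j,k)$ is a \emph{shield} if:
\begin{enumerate}
\item $P_i$ and $P_j$ are bottom tiles of the same type, both eastbound or both westbound;
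\item $P_k$ is a top tile;
\item the ray $\ell_k^+-v$ contains no tile of $\sigma\cup P$.
\end{enumerate}
\end{definition}

\begin{lemma}[Shield lemma]\label{lem:shield}
A finite producible path that has a shield is pumpable or fragile.
\end{lemma}

\paragraph{Intuition for the proof.}
Consider the region $U$ that lies to the east of the cut $c_{i,k}$ and of all its backward translates by $v$. Translation by $v$ maps $U$ into itself, so anything that enters $U$ can be copied forever without meeting the seed or $P_{0..k}$. We find a segment of $P$ on the boundary of $U$, with displacement $v$, whose next copy lies in $U$. If the two ends of this segment have the same type, it can be pumped. If they do not, then $P$ and $P-v$ disagree at a point of their envelope, and the first such disagreement can be grown so as to block $P$.

\subsection{The cuts $c$ and $d$}

Fix a shield $(i,j,k)$. After a reflection, $P_i$ and $P_j$ are eastbound. By Lemma~\ref{lem:vis}(b) applied to $P_j$, the vector $v$ has positive first coordinate. Put $c=c_{i,k}$ and $d=c_{j,k}$. We need three facts.
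\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F1} The tiles earlier than $P_i$ lie in $W(c)$, and those earlier than $P_j$ lie in $W(d)$.
\item\label{F2} The ray $\ell_i^-+v=\ell_j^-$ misses $c$.
\item\label{F3} The ray $\ell_k^+-v$ lies in $W(c)$.
\end{enumerate}
Fact~\ref{F1} is Lemma~\ref{lem:vis}(a), and~\ref{F2} holds because $P_j$ is a bottom tile in a different column from $P_i$. For~\ref{F3}, the ray contains no tile. It cannot meet $\ell_i^-$, since it would then contain $p_i$. It is also strictly west of $\ell_k^+$. So it misses $c$ and lies on its west side.

\subsection{The envelope $\gamma$ and its last forward contact}

Choose $\mu\ge1$ such that $c-mv\subseteq W(c)$ for all $m>\mu$. Let $\gamma$ be the envelope of $c,\,c-v,\,\ldots,\,c-\mu v$, and put $U=E(\gamma)$. Since $U\subseteq E(c)$, the region $U$ misses $c-mv$ for every $m\ge0$. Hence so does $U+v$. As $U+v$ is connected and contains the far east, we get
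\begin{equation}\label{eq:inv}
U+v\subseteq U,\qquad\text{and, taking closures,}\qquad \gamma+v\subseteq U\cup\gamma .
\end{equation}

Call a vertex $z$ of $\gamma$ a \emph{contact} if $z+v$ is also on $\gamma$. A contact is \emph{forward} if $z+v$ comes after $z$ on $\gamma$. By~\eqref{eq:inv}, a vertex $z$ of $\gamma$ that is not a contact has $z+v\in U$. Since $U$ misses $c-(m-1)v$ for all $m\ge1$, it follows that
\begin{equation}\label{eq:contact}
\text{every vertex of $\gamma$ that lies on $c-mv$, for some $m\ge1$, is a contact.}
\end{equation}

\begin{claim}\label{cl:last}
There is a last forward contact on $\gamma$.
\end{claim}

\begin{proof}
The ends of $\gamma$ are vertical and $v$ is not, so there are only finitely many contacts. It suffices to find one that is forward.

The southern end of $\gamma$ is that of some $c-mv$, and $\gamma\subseteq\Eb(c)$ forces $m=0$. So $\gamma$ begins along $\ell_i^-$. Follow it until it turns or reaches $p_i$, and call that vertex $z$. If $z=p_i$, then $z=p_j-v$ lies on $c-v$. Otherwise $\gamma$ leaves $z\in\ell_i^-$ by a horizontal edge. That edge is not on $c$, so it belongs to $c-mv$ for some $m\ge1$. In both cases $z$ is a contact, by~\eqref{eq:contact}. It is forward because all the vertices before $z$ are in the column of $z$, and $z+v$ is not.
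\end{proof}

Let $y$ be the last forward contact. Let $S$ be the set of vertices of $\gamma$ that come after $y$, up to and including $y+v$.

\begin{claim}\label{cl:period}
We have $S+mv\subseteq U$ for all $m\ge1$. Moreover, there are indices $i\le a<b\le k$ such that $y=p_a$, $y+v=p_b$ and $S=\{p_{a+1},\ldots,p_b\}$.
\end{claim}

\begin{proof}
Suppose that some $z\in S$ is a contact. Then $y+v$ and $z+v$ are common vertices of $\gamma+v$ and $\gamma$, and they occur in this order on $\gamma+v$. By~\eqref{eq:inv} and Lemma~\ref{lem:order}, they occur in this order on $\gamma$. So $z+v$ comes after $y+v$, and therefore after $z$. This makes $z$ a forward contact later than $y$, which is impossible. Hence $S$ contains no contact. It follows that $S+v\subseteq U$, and~\eqref{eq:inv} gives the first assertion.

By~\eqref{eq:contact}, no vertex of $S$ lies on any $c-mv$ with $m\ge1$. Each edge of $\gamma$ between $y$ and $y+v$ has an endpoint in $S$, so it must belong to $c$. This part of $\gamma$ is thus a subpath of $c$, and by Lemma~\ref{lem:order}, $y$ precedes $y+v$ on $c$. As both are on $c$, \ref{F2} gives $y\notin\ell_i^-$ and \ref{F3} gives $y+v\notin\ell_k^+$. So the subpath lies within $P_{i..k}$.
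\end{proof}

\subsection{Proof of Lemma~\ref{lem:shield}}

The lemma follows from the next two claims.

\begin{claim}\label{cl:pump}
If $P_a$ and $P_b$ have the same type, then $P$ is pumpable.
\end{claim}

\begin{proof}
Here $P_b=P_a+v$, so consecutive tiles bind in the sequence $P_{0..b}\,(P_{a+1..b}+v)\,(P_{a+1..b}+2v)\cdots$. The copies occupy the sets $S+mv$ with $m\ge1$, which lie in $U\subseteq E(c)$. They miss $\sigma\cup P_{0..b}$, which lies in $W(c)\cup c$ by~\ref{F1}. They also miss one another, since $S\subseteq\gamma$ is disjoint from $S+mv\subseteq U$ for every $m\ge1$.
\end{proof}

\begin{claim}\label{cl:fragile}
If $P_a$ and $P_b$ have different types, then $P$ is fragile.
\end{claim}

\begin{proof}
Put $A=P_{i..k}$ and $B=P_{j..k}-v$. Both paths start with the tile $P_i$. The cut $c$ consists of $\ell_i^-$, $A$ and $\ell_k^+$, and the cut $d-v$ consists of $\ell_i^-$, $B$ and $\ell_k^+-v$. Let $R$ be the envelope of these two cuts, so that
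\begin{equation}\label{eq:R}
R\subseteq\Eb(c)\qquad\text{and}\qquad R+v\subseteq\Eb(d).
\end{equation}

\emph{The paths $A$ and $B$ disagree at a vertex of $R$.}
Both cuts are contained in $c\cup(c-v)$, which $U$ misses, so $U\subseteq E(R)$. The vertex $y$ is in the closure of $U$, and hence in $\Eb(R)$. It is not in $E(R)$, because it lies on $c$. So $y$ lies on $R$. Then $p_b=y+v\in\Eb(d)$, and \ref{F1} gives $b\ge j$. At $y$, therefore, $A$ has the tile $P_a$ and $B$ has the tile $P_b-v$, and their types differ.

\emph{From $p_i$ to $y$, the cut $R$ follows bonds.}
Both cuts begin with $\ell_i^-$ and have no other edge at its vertices, so $R$ runs along $\ell_i^-$ up to $p_i$. Let $r$ be the subpath of $R$ from $p_i$ to $y$. It avoids $\ell_i^-$ because $R$ is simple. It avoids $\ell_k^+-v$ by \ref{F3} and~\eqref{eq:R}. It avoids $\ell_k^+$ by Lemma~\ref{lem:order}, since that ray comes after $y$ on $c$. Hence every edge of $r$ joins two consecutive tiles of $A$ or of $B$.

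\emph{The first disagreement blocks $P$.}
Let $z$ be the first vertex of $r$ at which $A$ and $B$ both have tiles, and these differ in type. Then $z\ne p_i$. On each vertex of $r$ before $z$, place the tile of $A$ or $B$ found there; there is no ambiguity. Choose one of $A$, $B$ that contains the edge by which $r$ enters $z$, and place its tile on $z$. Each edge now joins two consecutive tiles of $A$ or two consecutive tiles of $B$. So we have built a path $Q$ on $R$ that starts with $P_i$.
\begin{itemize}
\item Suppose the last tile comes from $B$. By \ref{F1} and~\eqref{eq:R}, $Q$ avoids all tiles earlier than $P_i$, so $P_{0..i-1}\,Q$ is a producible path. It disagrees at $z$ with $A$, which is part of $P$.
\item Suppose the last tile comes from $A$. The path $Q+v$ starts with $P_j$. By \ref{F1} and~\eqref{eq:R}, it avoids all tiles earlier than $P_j$, so $P_{0..j-1}\,(Q+v)$ is a producible path. It disagrees at $z+v$ with $B+v$, which is part of $P$.\qedhere
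\end{itemize}
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Intuition and roadmap}

By Lemma~\ref{lem:shield}, a rigid path has no shield, in any rotation or reflection. We draw four consequences for a wide rigid path. Apart from a few columns at the west end, all bottom and top tiles are eastbound. The remaining columns fall into at most $2|T|$ classes, within each of which the heights strictly decrease. The columns near the west end have small height. Farther east, a column can be only slightly taller than all those before it. Together these bound every height, and with it the number of columns.

Throughout this section we write
\[
n=|T|,\qquad s=|\sigma|,\qquad N=250\,n^4(n^2+s).
\]

\subsection{First step: a canonical form}

Suppose that Theorem~\ref{thm:main} fails for a path $P$. After a rotation, $P$ meets at least $N$ columns. Replace $P$ by its shortest prefix for which $\sigma\cup P$ meets $N$ columns. Since $N>s$, the last tile is then alone in its column, and this is the westernmost or the easternmost column. After a reflection and a translation, we may assume:
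\begin{quote}
$P$ is rigid, $\sigma\cup P$ meets exactly the columns $0,1,\ldots,N-1$, and the last tile of $P$ is the only tile in column $N-1$.
\end{quote}
These assumptions are unchanged if we exchange north and south. The last tile is both a top tile and a bottom tile, so the hypothesis $i\le k$ of Lemma~\ref{lem:vis} can always be met for $P$.

For a column $x$, let $\lo(x)$ and $\hi(x)$ be the ordinates of its bottom and top tiles. Its \emph{height} is $h(x)=\hi(x)-\lo(x)+1$.

\subsection{Second step: almost all columns are eastbound}

Put $x_0=n+s$.

\begin{lemma}\label{lem:east}
In every column $x\ge x_0$, the bottom tile and the top tile are eastbound.
\end{lemma}

\begin{proof}
Suppose that two westbound bottom tiles $P_i$ and $P_j$, with $i<j$, have the same type. By the mirror image of Lemma~\ref{lem:vis}(b), $P_j$ is west of $P_i$. Let $P_k$ be the last tile. Then $p_k-(p_j-p_i)$ is east of column $N-1$, so $(i,j,k)$ is a shield, a contradiction.

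Thus at most $n$ bottom tiles are westbound, and at most $s$ are neutral. One of the columns $0,\ldots,x_0$ therefore has an eastbound bottom tile. By Lemma~\ref{lem:vis}(b), so do all the columns to its east. The argument for top tiles is symmetric.
\end{proof}

\subsection{Third step: heights decrease within a class}

This step applies to every rigid path. The \emph{leader} of a column is the earlier of its bottom and top tiles, or the bottom tile in case of a tie. A leader that is not neutral is eastbound or westbound, and by Lemma~\ref{lem:vis}(b) it is not both. The \emph{class} of its column records three things: whether the leader is the bottom or the top tile, whether it is eastbound or westbound, and its type.

\begin{lemma}\label{lem:span}
Let $Q$ be any rigid path.
\begin{enumerate}[label=(\alph*)]
\item Of two columns of $\sigma\cup Q$ in the same class, the one with the later leader has strictly smaller height.
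\item If $\sigma\cup Q$ meets $w$ columns, then it meets at most $2s+4nw$ rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry, let the leaders be bottom tiles $Q_i$ and $Q_j$ with $i<j$, and let $v$ be the vector from $Q_i$ to $Q_j$. The top tile $Q_k$ of the column of $Q_j$ has $k\ge j$. The point $Q_k-v$ lies in the column of $Q_i$, as far above $Q_i$ as $Q_k$ is above $Q_j$. Since $(i,j,k)$ is not a shield, that column has a tile strictly above this point.

(b) Suppose that $\sigma\cup Q$ meets $w'$ rows. At most $2s$ columns have a neutral leader. The others fall into at most $4n$ classes. By (a), the heights within a class are distinct integers between $1$ and $w'$. So $w\le2s+4nw'$. Applying this to the system rotated by a quarter turn gives $w'\le2s+4nw$.
\end{proof}

\subsection{Fourth step: western columns are short}

For $x_0\le x<N$, let $P^x$ be the shortest prefix of $P$ that contains the bottom and top tiles of column $x$. By Lemma~\ref{lem:east}, neither of these is a seed tile.

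\begin{lemma}\label{lem:uturn}
All tiles of $\sigma\cup P^x$ lie in columns less than $2n(x+1)$, and $h(x)\le10n^2(x+1)$.
\end{lemma}

\begin{proof}
By symmetry, let the last tile $P_k$ of $P^x$ be the top tile of column $x$. We work with the rigid path $P^x$ and its own bottom tiles. The bottom tile of column $x$ is still eastbound, because the earlier bottom tiles of $\sigma\cup P$ remain bottom tiles of $\sigma\cup P^x$. By Lemma~\ref{lem:vis}(b), the bottom tiles in all columns from $x$ eastward are eastbound, and their indices increase from west to east.

Suppose that two of them, $P_i$ and $P_j$ with $i<j$, have the same type and are more than $x$ columns apart. Then $p_k-(p_j-p_i)$ lies west of column $0$, so $(i,j,k)$ is a shield for $P^x$, a contradiction. Each type thus occurs on at most $x+1$ of these bottom tiles, and there are at most $n(x+1)$ of them in all. Hence $\sigma\cup P^x$ lies within the first $x+n(x+1)\le2n(x+1)$ columns.

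By Lemma~\ref{lem:span}(b), it meets at most $2s+8n^2(x+1)$ rows. This number bounds $h(x)$, and $s\le x$.
\end{proof}

\subsection{Fifth step: heights grow by bounded increments}

Put $M=x_0+n^2+1$ and $L=2nM$. Then $M<3(n^2+s)$ and $L<N$.

\begin{lemma}\label{lem:step}
There is an integer $\delta$ with $1\le\delta\le n^2$ such that $h(z)<h(z-\delta)+10n^2M$ for every column $z$ with $L\le z<N$.
\end{lemma}

\begin{proof}
Among the $n^2+1$ columns $x_0,\ldots,M-1$ there are two, $x<x'$, whose bottom tiles have the same type and whose top tiles have the same type. Put $\delta=x'-x$. By Lemma~\ref{lem:uturn}, no tile of $\sigma\cup P^{x'}$ lies in column $z$. So the bottom and top tiles of column $z$ are later than both those of column $x'$.

By Lemmas~\ref{lem:east} and~\ref{lem:vis}(b), the bottom tiles of columns $x$ and $x'$ and the top tile of column $z$ occur in this order, and they satisfy the first two conditions of Definition~\ref{def:shield}. The third condition must fail, which means that
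\[
\hi(z-\delta)>\hi(z)-\bigl(\lo(x')-\lo(x)\bigr).
\]
Exchanging north and south gives
\[
\lo(z-\delta)<\lo(z)-\bigl(\hi(x')-\hi(x)\bigr).
\]
Subtracting, we get $h(z-\delta)>h(z)+h(x')-h(x)$. Finally, $h(x')>0$, and $h(x)\le10n^2M$ by Lemma~\ref{lem:uturn}.
\end{proof}

\subsection{Last step: counting the columns}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider only the columns $x_0,\ldots,N-1$. By Lemma~\ref{lem:east}, they fall into at most $2n$ classes. By Lemmas~\ref{lem:vis}(b) and~\ref{lem:span}(a), the heights within a class strictly decrease from west to east.

By Lemma~\ref{lem:uturn}, the columns before $L$ have height at most $10n^2L=20n^3M$. Now scan the columns from $L$ eastward, keeping track of the greatest height since $x_0$. This maximum can rise only at the first column of a class, so it rises at most $2n$ times. By Lemma~\ref{lem:step} it rises by less than $10n^2M$ each time, since $z-\delta\ge L-n^2\ge x_0$. All the heights are therefore at most $40n^3M$.

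So each class has at most $40n^3M$ columns, and
\[
N\;\le\;x_0+2n\cdot40n^3M\;\le\;81\,n^4M\;<\;243\,n^4(n^2+s)\;<\;N .
\]
This contradiction proves the theorem.
\end{proof}

\appendix

\section{Two lemmas on cuts}\label{app}

We use two standard consequences of the Jordan curve theorem.
\begin{itemize}
\item If four distinct points $u_1,u_2,u_3,u_4$ lie in this cyclic order on the boundary of a closed topological disc, then any arc in the disc from $u_1$ to $u_3$ meets any arc in the disc from $u_2$ to $u_4$.
\item In a finite $2$-connected plane graph, every face is bounded by a cycle~\cite[Section 4.2]{Die17}.
\end{itemize}
A \emph{frame} for finitely many cuts is a closed axis-parallel rectangle $\Pi$ with integer corners, so large that each cut meets $\partial\Pi$ in just two points and is vertical outside $\Pi$. These points are its \emph{entry}, on the south side, and its \emph{exit}, on the north side. Neither is a corner.

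\begin{proof}[Proof of Lemma~\ref{lem:order}]
Suppose that $w$ precedes $z$ on $c$, while $z$ precedes $w$ on $d$. Take a frame $\Pi$ for $c$ and $d$ with $w$ and $z$ in its interior. The set $\Eb(c)\cap\Pi$ is a closed disc. The entry of $d$, the vertex $w$, the vertex $z$ and the exit of $d$ lie on its boundary in this cyclic order. The arc of $d$ from its entry to $z$ and the arc of $d$ from $w$ to its exit both lie in the disc, so they meet. But they are disjoint, because $d$ is simple.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Take a frame $\Pi$ for $F$. Let $G$ be the plane graph formed by $\partial\Pi$ and the parts of the cuts inside $\Pi$. Each such part forms a cycle with the arc of $\partial\Pi$ to its east. These cycles and $\partial\Pi$ together make up $G$, and all of them contain the east side of $\Pi$. So $G$ is $2$-connected, and the inner face $f$ along the east side of $\Pi$ is bounded by a cycle.

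This cycle contains the arc of $\partial\Pi$ that runs from the easternmost entry, along the east side, to the easternmost exit, because the inner vertices of that arc have degree two in $G$. It contains no other point of $\partial\Pi$. Indeed, any other point lies in $W(c)$ for some $c\in F$, whereas $f\subseteq E(c)$. The rest of the cycle is thus a path from that entry to that exit, made of edges of members of $F$. Extend it by the two vertical rays to get a cut $\gamma$.

The side $E(\gamma)$ consists of $f$ and of points outside the interior of $\Pi$ that are strictly east of every member of $F$. So it misses $\bigcup F$. It is connected and its boundary $\gamma$ lies in $\bigcup F$, so it is a component of $\R^2\setminus\bigcup F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro12} L.~E.~J. Brouwer. Beweis des ebenen Translationssatzes. \emph{Mathematische Annalen}, 72:37--54, 1912.

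\bibitem{CFS11} M.~Cook, Y.~Fu and R.~Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. In \emph{SODA}, 2011.

\bibitem{Die17} R.~Diestel. \emph{Graph Theory}. Fifth edition, Springer, 2017.

\bibitem{DPS11} D.~Doty, M.~J. Patitz and S.~M. Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science}, 412:145--158, 2011. arXiv:0903.1857.

\bibitem{DHJ19} J.~Durand-Lose, H.~J. Hoogeboom and N.~Jonoska. Deterministic 2-dimensional temperature-1 tile assembly systems cannot compute. Preprint, 2019.

\bibitem{IR26} S.~Ivanov and D.~Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. In \emph{ICALP}, LIPIcs 374, article 115, 2026. arXiv:2405.18630.

\bibitem{Ker23} B.~von Ker\'ekj\'art\'o. \emph{Vorlesungen \"uber Topologie I}. Springer, 1923.

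\bibitem{MR16} P.-\'E. Meunier and D.~Regnault. A pumping lemma for non-cooperative self-assembly. arXiv:1610.07908, 2016.

\bibitem{MR19} P.-\'E. Meunier and D.~Regnault. Non-cooperatively assembling large structures. In \emph{DNA 25}, 2019. arXiv:1902.02253.

\bibitem{MR20} P.-\'E. Meunier and D.~Regnault. On the directed tile assembly systems at temperature 1. arXiv:2011.09675, 2020.

\bibitem{MRW20} P.-\'E. Meunier, D.~Regnault and D.~Woods. The program-size complexity of self-assembled paths. In \emph{STOC}, 2020. arXiv:2002.04012.

\bibitem{MW17} P.-\'E. Meunier and D.~Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. In \emph{STOC}, 2017. arXiv:1702.00353.

\bibitem{RW00} P.~W.~K. Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. In \emph{STOC}, 2000.

\bibitem{Win98} E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

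\end{thebibliography}

\end{document}
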